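\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent\textit{Proof:} }{\hfill$\Box$\par\medskip}
\newenvironment{example}{\par\medskip\noindent\textbf{Example:} }{\par\medskip}

\begin{document}

\title{Koopman analysis of cat maps with real matrices on tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conservative maps $\theta\mapsto\Phi\theta \bmod 1$ of the $d$-torus, where $\Phi$ is a real matrix. Under an explicit transversality condition on the discontinuities, which allows any number of neutral directions, we compute the Pinsker factor and all the Koopman eigenfunctions, and we prove that the rest of the spectrum is countable Lebesgue. It follows that an invertible linear recurrence modulo one, with real coefficients and a characteristic root off the unit circle, is a Kolmogorov system if and only if no cyclotomic polynomial divides its characteristic polynomial. We also find the spectrum, as a set, of every invertible recurrence and of every cat map of the 2-torus with determinant one. These results extend and correct an analysis by Viennot.
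\end{abstract}

\maketitle

\section{Introduction}
A linear wave problem is understood once its eigenmodes are known. The Koopman operator \cite{Koopman} carries this programme over to nonlinear conservative dynamics, but its spectrum can seldom be computed. The automorphisms of the torus defined by integer matrices are an exception, because they permute the Fourier modes. Such a map is ergodic if and only if no eigenvalue of its matrix is a root of unity \cite{Halmos}. It is then a Kolmogorov system \cite{Rokhlin64}, and even a Bernoulli system \cite{Katznelson}.\\

Viennot \cite{Viennot} considered a larger class of cat maps of the 2-torus, in which the matrix is real. His Theorem 2 proposes a spectrum and formulae for ``full'' Koopman modes, defined on the whole torus. These maps are discontinuous and no longer permute the Fourier modes. They include the sawtooth maps and, up to the choice of the overflow window, the lossless digital filters \cite{ChuaLin}. Two opposite behaviours are known. When the matrix is hyperbolic, ergodicity and strong mixing properties in dimension two were obtained by Chernov \cite{Chernov92} and Vaienti \cite{Vaienti}. Local ergodic theorems are available in higher dimensions when no Lyapunov exponent vanishes \cite{SC,Chernov93,LW}. When the matrix is elliptic, the map is a piecewise rotation, and invariant islands surround its regular cycles \cite{Ashwin,Goetz,AKT}.

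From dimension three on, hyperbolic and neutral directions can coexist. The local ergodic theorems then do not apply. Moreover the stable and unstable directions span parallel planes which may close up into tori, so the Hopf argument alone cannot give ergodicity. To our knowledge, no ergodicity criterion or spectral decomposition was known for real cat maps in this regime.\\

Section II contains the main result, Theorem \ref{main}. It gives the complete spectral decomposition of every cat map with transversal discontinuities, in any dimension and whatever its neutral part. Section III goes through the dynamical regimes. Theorem \ref{set} gives the spectrum as a set for all invertible recurrences modulo one and for the whole class of \cite{Viennot}. Theorem \ref{filterK} extends the Halmos--Rokhlin criterion to recurrences with real coefficients. Along the way we indicate which statements of \cite{Viennot} have to be changed.\\

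{\it Notations. Angles are measured in turns. $(e_j)$ is the canonical basis of column vectors and $(e^j)$ is the dual basis of row vectors, so that $v^j=e^jv$. For an integer row vector $k$ we put $\chi_k(\theta)=e^{2\pi\imath k\theta}$. $\Sp$ is the spectrum, $\Sp_{pp}$ is the set of eigenvalues, $U(1)$ is the unit circle and $\Lin$ is the linear span. A unitary operator has countable Lebesgue spectrum if it is a direct sum of countably infinitely many bilateral shifts. Relations between measurable sets or functions are understood modulo null sets.}

\section{Koopman analysis of real cat maps}
\subsection{Cat maps and their cuts}
Let $\Gamma=\R^d/\Z^d$, $d\geq2$, with its Lebesgue measure $\mu$. We represent points of $\Gamma$ in $Q=[0,1)^d$, and we regard functions on $\Gamma$ as periodic functions on $\R^d$. Extending the definition of \cite{Viennot}, we call cat map a map
\begin{equation}
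 \varphi(\theta)=\Phi\theta \bmod \Z^d \qquad(\theta\in Q)
\end{equation}
where $\Phi$ is real, $|\det\Phi|=1$ and $\mu(\varphi(\Gamma))=1$.

These conditions say that the integer translates of $\Phi Q$ tile $\R^d$. Equivalently, $Q+\Phi^{-1}\Z^d$ is a lattice tiling by unit cubes. By Haj\'os's theorem \cite{Hajos}, after a permutation of the coordinates, the lattice of such a tiling is generated by the columns of an upper triangular matrix with unit diagonal. We can therefore assume that
\begin{equation}\label{AV}
 \Phi=AV,\qquad A\in GL(d,\Z),\qquad V \text{ real, upper triangular, with unit diagonal.}
\end{equation}
Conversely, for such a matrix $\varphi$ is the composition of $V\bmod\Z^d$ and $A\bmod \Z^d$, which are measure preserving bijections of $Q$. The Koopman operator $\K f=f\circ\varphi$ is thus unitary on $L^2(\Gamma,d\mu)$.\\

Let $J=\{j:\Phi e_j\notin\Z^d\}$. The map is discontinuous only along the \emph{cuts} $\theta^j=0$, $j\in J$. The iterated cuts have the normals
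\begin{equation}
 \ell_{jn}=e^j\Phi^n\qquad(j\in J,\ n\in\Z).
\end{equation}
Let $E^s,E^u\subset\R^d$ be the spectral subspaces of $\Phi$ for the eigenvalues of modulus $<1$ and $>1$, and let $E^h=E^s\oplus E^u$. We say that $\varphi$ is \emph{transversal} if:
\begin{itemize}
\item[(T1)] for each $j\in J$, the form $e^j$ vanishes identically neither on $E^s$ nor on $E^u$;
\item[(T2)] the forms $\ell_{jn}$ ($j\in J$, $n\in\Z$) are pairwise non-proportional.
\end{itemize}
Eigenvalues of modulus one are allowed, with or without Jordan blocks, and there is no Diophantine condition. Integer matrices are transversal, since $J=\varnothing$.\\

A basic family is given by the recurrences modulo one, or \emph{filters}. Let $P(u)=\sum_{i=0}^da_iu^i$ be a real polynomial with $a_d=1$ and $a_0=\pm1$. Its filter is the bijection $\psi(x_0,\dots,x_{d-1})=(x_1,\dots,x_d)$ of $Q$ defined by
\begin{equation}\label{filter}
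 \sum_{i=0}^da_ix_{n+i}\in\Z,\qquad x_n\in[0,1).
\end{equation}
It is useful to change variables by
\begin{equation}
 \theta^i=\sum_{r=0}^{d-i}a_{i+r}x_r \bmod 1\qquad(1\leq i\leq d).
\end{equation}
This change is triangular, hence bijective and measure preserving, and $\theta^d=x_0$. With the convention $\theta^0=0$, it turns $\psi$ into $\theta^i\mapsto\theta^{i-1}-a_{i-1}\theta^d \bmod 1$. The filter is therefore isomorphic to the cat map of the companion matrix
\begin{equation}\label{companion}
 \Phi e_j=e_{j+1}\quad(j<d),\qquad \Phi e_d=-\sum_{i=1}^da_{i-1}e_i,
\end{equation}
which has at most one cut.

\subsection{The deterministic observables}
The Pinsker $\sigma$-algebra $\Pi$ is the largest invariant $\sigma$-algebra on which $\varphi$ has zero entropy. It is the same for $\varphi$ and $\varphi^{-1}$. The map is a Kolmogorov system when $\Pi$ is trivial. We use two classical facts \cite{Rokhlin67}, neither of which requires ergodicity.
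\begin{itemize}
\item[(P1)] Let $\xi$ be a finite partition and $\mathscr F_n=\bigvee_{q\geq n}\varphi^{-q}\xi$. Then $H(\xi|\mathscr F_1\vee\Pi)=H(\xi|\mathscr F_1)$, so that $\xi$ and $\Pi$ are independent given $\mathscr F_1$. Consequently, for $f\in L^2(\Pi)$, the conditional expectation $\mathbb E(f|\mathscr F_n)$ does not depend on $n$.
\item[(P2)] If $L^2(\Pi)^\perp\neq\{0\}$, then $\K$ has countable Lebesgue spectrum on $L^2(\Pi)^\perp$.
\end{itemize}
The spectral problem thus reduces to the computation of $\Pi$. In this subsection we fix $f\in L^2(\Pi)$ and put
\begin{equation}
 \Delta(v)=\{\theta\in\Gamma: f(\theta+v)\neq f(\theta)\}\qquad(v\in\R^d).
\end{equation}

\subsubsection{Separation of two orbits by the cuts:}
For $n\in\Z$ let
\begin{equation}
 B_n(v)=\{\theta\in\Gamma:\ \varphi^n(\theta)^j+\ell_{jn}v\notin[0,1)\text{ for some }j\in J\}.
\end{equation}
Since $\varphi^n(\theta)$ is uniformly distributed,
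\begin{equation}\label{size}
 \mu(B_n(v))\leq\sum_{j\in J}|\ell_{jn}v|.
\end{equation}
If $\theta\notin B_n(v)$, then $\varphi^n(\theta)+\Phi^nv$ is brought back into $Q$ by an integer vector $m$ with $m^j=0$ for all $j\in J$. For such a vector $\Phi m\in\Z^d$, and hence
\begin{equation}\label{step}
 \varphi(\varphi^n(\theta)+\Phi^nv)=\varphi^{n+1}(\theta)+\Phi^{n+1}v\quad\text{in }\Gamma.
\end{equation}

\begin{lem}\label{hopf}
For $v\in E^s$ we have $\Delta(v)\subset\bigcup_{n\geq0}B_n(v)$. For $w\in E^u$ we have $\Delta(w)\subset\bigcup_{n<0}B_n(w)$.
\end{lem}
\begin{proof}
Take for $\xi$ the partition into cubes of side $2^{-m}$, and put $f_m=\mathbb E(f|\mathscr F_0)$. By (P1), outside a null set and for every $n$, the value $f_m(\theta)$ is determined by the cubes which the orbit of $\theta$ visits from time $n$ on.

The set of $\theta$ for which $\varphi^n(\theta)$ and $\varphi^n(\theta)+\Phi^nv$ lie in different cubes has measure at most $2^m\|\Phi^nv\|_1$. This is summable over $n\geq0$. By the Borel--Cantelli lemma, for almost every $\theta$ these two points lie in the same cube for all large $n$.

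If $\theta\notin\bigcup_{n\geq0}B_n(v)$, eq.~(\ref{step}) gives $\varphi^n(\theta+v)=\varphi^n(\theta)+\Phi^nv$ for all $n\geq0$. Hence $f_m(\theta+v)=f_m(\theta)$ for almost every such $\theta$. Martingale convergence gives $f_m\to f$ almost everywhere, which proves the first inclusion.

If $\theta\notin\bigcup_{n<0}B_n(w)$, eq.~(\ref{step}) and the injectivity of $\varphi$ give $\varphi^n(\theta+w)=\varphi^n(\theta)+\Phi^nw$ for all $n<0$. The same argument applied to $\varphi^{-1}$ proves the second inclusion.
\end{proof}

\subsubsection{Invariance along the hyperbolic directions:}
Lemma \ref{hopf} is a form of the Hopf argument. It gives $\mu(\Delta(\epsilon v))=O(\epsilon)$, which still allows $f$ to jump across the iterated cuts. We improve this bound to $o(\epsilon)$ by going around a small parallelogram. Two ingredients come from the Sinai method \cite{SC,Chernov93,LW}: splitting the singularities into a finite part and a tail, and neglecting their crossings. The parallelogram replaces the coverings by connecting squares used there, and it does not need $E^h=\R^d$.

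\begin{lem}\label{para}
If $\varphi$ is transversal, then $f(\cdot+h)=f$ for every $h\in E^h$.
\end{lem}
\begin{proof}
Fix $v\in E^s$ and $\eta>0$. We make three choices, in this order.
\begin{enumerate}
\item Choose $N$ such that $\sum_{n\geq N}\sum_{j\in J}|\ell_{jn}v|<\eta$.
\item Choose $w\in E^u$ such that $|\ell_{jn}w|>2|\ell_{jn}v|$ for all $j\in J$ and $0\leq n<N$. This is possible because, by (T1) and $\Phi E^u=E^u$, none of these finitely many forms vanishes on $E^u$.
\item Choose $N'$ such that $\sum_{n<-N'}\sum_{j\in J}|\ell_{jn}w|<\eta$.
\end{enumerate}
For small $\epsilon>0$ put
\begin{equation}
 X=\bigcup_{0\leq n<N}B_n(\epsilon v),\qquad Y=\bigcup_{-N'\leq n<0}B_n(\epsilon w).
\end{equation}
By Lemma \ref{hopf} and eq.~(\ref{size}), the sets $\Delta(\epsilon v)\setminus X$ and $\Delta(\epsilon w)\setminus Y$ have measure at most $\eta\epsilon$.

If $f$ takes different values at the ends of one side of a parallelogram, it does so on one of the three other sides. Thus
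\begin{equation}
 \Delta(\epsilon v)\subset\Delta(\epsilon w)\cup(\Delta(\epsilon w)-\epsilon v)\cup(\Delta(\epsilon v)-\epsilon w),
\end{equation}
and therefore
\begin{equation}\label{three}
 \mu(\Delta(\epsilon v))\leq4\eta\epsilon+\mu(X\cap Y)+\mu(X\cap(Y-\epsilon v))+\mu(X\cap(X-\epsilon w)).
\end{equation}

We show that the last three terms are $O(\epsilon^2)$. For $x\in[-1,2)^d$ and $-N'\leq n<N$, the vector $\varphi^n(x\bmod\Z^d)-\Phi^nx$ takes finitely many values. Hence there is a finite set $S\subset\R$, independent of $\epsilon$, with the following property. If such an $x$ represents a point of $B_n(u)$, then $\mathrm{dist}(\ell_{jn}x,S)\leq|\ell_{jn}u|$ for some $j\in J$. For small $\epsilon$, a point $\theta\in Q$ of one of the three intersections therefore satisfies
\begin{equation}\label{slabs}
 |\ell_{jn}\theta-b|\leq\epsilon|\ell_{jn}v|,\qquad
 |\ell_{j'n'}(\theta+\epsilon y)-b'|\leq\epsilon|\ell_{j'n'}u|
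\end{equation}
for some $b,b'\in S$, $j,j'\in J$ and $0\leq n<N$. For the first two intersections, $(y,u)$ is $(0,w)$ or $(v,w)$, and $-N'\leq n'<0$. For the third, $(y,u)=(w,v)$ and $0\leq n'<N$. The number of these systems is finite and independent of $\epsilon$.

If $(j,n)\neq(j',n')$, the two forms are linearly independent by (T2). The solutions of (\ref{slabs}) in $Q$ then have measure $O(\epsilon^2)$.

The case $(j,n)=(j',n')$ occurs only in the third intersection. There (\ref{slabs}) implies
\begin{equation}
 |b-b'+\epsilon\,\ell_{jn}w|\leq2\epsilon|\ell_{jn}v|.
\end{equation}
If $b=b'$ this contradicts the choice of $w$. If $b\neq b'$ it is false for small $\epsilon$.

Eq.~(\ref{three}) now gives $\limsup_{\epsilon\to0}\mu(\Delta(\epsilon v))/\epsilon\leq4\eta$. As $\eta$ is arbitrary, $\mu(\Delta(\epsilon v))=o(\epsilon)$. Cutting the translation by $v$ into $R$ equal steps, we obtain
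\begin{equation}
 \mu(\Delta(v))\leq R\,\mu(\Delta(v/R))\longrightarrow0\qquad(R\to\infty).
\end{equation}
For a vector of $E^u$, exchange the roles of $E^s$ and $E^u$, and of the times $n\geq0$ and $n<0$. Every $h\in E^h$ is a sum of two vectors of these kinds.
\end{proof}

\subsubsection{Elimination of the cuts:}
The function $f$ now depends only on the neutral coordinates. If the planes parallel to $E^h$ are not dense in $\Gamma$, this leaves room for complicated invariant functions, such as those carried by the islands of a piecewise rotation. The next lemma excludes them.

\begin{lem}\label{period}
If $\varphi$ is transversal, then $f(\cdot+\Phi m)=f$ for every $m\in\Z^d$.
\end{lem}
\begin{proof}
Let $F(x)=f(\Phi x)$ for $x\in\R^d$, and let $g$ be the periodic function $\K f\in L^2(\Pi)$. We have $F=g$ on $Q$. By Lemma \ref{para} and $\Phi E^h=E^h$, both functions are invariant under translation by any vector of $E^h$. By eq.~(\ref{AV}), the vectors $V^{-1}e_i$ are periods of $F$.

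We prove by descending induction on $j$ that $e_j$ is a period of $F$. Suppose that this holds for $e_{j+1},\dots,e_d$. If $j\notin J$, then $\Phi e_j\in\Z^d$ and there is nothing to prove. If $j\in J$, use (T1) to choose $h\in E^h$ with $h^j=1$. Let $y$ belong to the open face
\begin{equation}
 Q_j=\{y:\ y^j=0,\ 0<y^i<1\text{ for }i\neq j\}.
\end{equation}
Fix a small $s>0$ such that $y+sh$ and $y+e_j-sh$ are interior to $Q$. For almost every $x$ near $y$,
\begin{equation}
 F(x)=F(x+sh)=g(x+sh)=g(x+e_j-sh)=F(x+e_j-sh)=F(x+e_j).
\end{equation}
Let $O$ be the largest open subset of $\R^d$ on which $F(\cdot+e_j)=F$ almost everywhere. We have shown that $O\supset Q_j$. The set $O$ is invariant under all the periods of $F$. In particular it is invariant under $\R h$ and under the lattice generated by
\begin{equation}
 V^{-1}e_1,\dots,V^{-1}e_{j-1},\ e_{j+1},\dots,e_d.
\end{equation}
Since $V^{-1}$ is upper triangular with unit diagonal, the translates of $Q_j$ by this lattice cover almost all of the hyperplane $x^j=0$. Since $h^j\neq0$, the set $O$ has full measure in $\R^d$. This completes the induction. So $F$ is $\Z^d$-periodic, which is the assertion.
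\end{proof}

\subsection{Full Koopman modes}
We introduce two groups of integer wave vectors:
\begin{eqnarray}
 L&=&\{k\in\Z^d:\ k|_{E^h}=0\text{ and }k\Phi^n\in\Z^d\text{ for all }n\geq0\},\\
 L_0&=&\{k\in L:\ k\Phi^p=k\text{ for some }p\geq1\}.
\end{eqnarray}
The map $k\mapsto k\Phi$ sends $L$ into itself, so it has an integer matrix $\Phi_L$ in a basis of $L$. Its eigenvalues have modulus one, because $L$ annihilates $E^h$. Hence $\det\Phi_L=\pm1$ and $L\Phi=L$. By Kronecker's theorem these eigenvalues are roots of unity. In particular, if $L\neq\{0\}$, then some integer matrix $\Phi_L^p-\id$ is singular, and $L_0\neq\{0\}$.

\begin{theo}\label{main}
Let $\varphi$ be a transversal cat map of the $d$-torus.
\begin{enumerate}
\item $L^2(\Pi)=\overline{\Lin}(\chi_k)_{k\in L}$. The Pinsker factor is thus the continuous toral automorphism dual to $\Phi_L$.
\item Choose one $k$ in each cycle of $L_0$, and let $p$ be its least period. The functions
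\begin{equation}\label{ppmodes}
 f_{kr}=\frac1{\sqrt p}\sum_{n=0}^{p-1}e^{-2\pi\imath rn/p}\chi_{k\Phi^n}\qquad(0\leq r<p)
\end{equation}
satisfy $\K f_{kr}=e^{2\pi\imath r/p}f_{kr}$. They form an orthonormal basis of the closed span of all the eigenfunctions of $\K$. The set $\Sp_{pp}(\K)$ is finite.
\item On the orthogonal complement $\overline{\Lin}(\chi_k)_{k\notin L_0}$, if it is not zero, $\K$ has countable Lebesgue spectrum.
\item The following are equivalent: $\varphi$ is ergodic; $\varphi$ is a Kolmogorov system; $L=\{0\}$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $f=\sum_kc_k\chi_k\in L^2(\Pi)$ and suppose that $c_k\neq0$. Lemma \ref{para} gives $k|_{E^h}=0$. Lemma \ref{period} gives $k\Phi\in\Z^d$, so that $\K\chi_k=\chi_{k\Phi}$. Hence $\K f=\sum_{c_k\neq0}c_k\chi_{k\Phi}$. Since $\K f\in L^2(\Pi)$, the argument can be iterated, and $k\in L$.

Conversely, $\K\chi_k=\chi_{k\Phi}$ for $k\in L$. These characters therefore generate a factor which is the toral automorphism dual to $\Phi_L$. Its entropy is zero, because its eigenvalues have modulus one. This proves 1.

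The operator $\K$ permutes the orthonormal basis $(\chi_k)_{k\in L}$ of $L^2(\Pi)$. Each finite cycle is diagonalised by eq.~(\ref{ppmodes}), and each infinite orbit spans a bilateral shift. The group $L_0$ is finitely generated, so its elements have a common period. With (P2), this proves 2, and it proves 3 when $L\neq\Z^d$. If $L=\Z^d\neq L_0$, the positive multiples of a vector $k\notin L_0$ lie in distinct infinite orbits, so that 3 holds in this case too.

If $L=\{0\}$, then $\Pi$ is trivial by 1, so $\varphi$ is Kolmogorov and in particular ergodic. Otherwise there is a non-zero $k\in L_0$, and $f_{k0}$ is a non-constant invariant function. This proves 4.
\end{proof}

So every eigenspace is spanned by trigonometric polynomials, although the map is discontinuous. Once the spectral type is known, the standard construction of generalised eigenfunctions gives modes for the continuous spectrum. We use the $\K$-invariant space of test functions $\mathscr D=\Lin(\K^n\chi_l)_{n\in\Z,\,l\in\Z^d}$.

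\begin{prop}\label{cont}
Let $\varphi$ be transversal. For almost every $\lambda\in[0,2\pi)$ and every $k\notin L_0$, the limit
\begin{equation}\label{contmodes}
 f_{\lambda k}=\lim_{s\to1^-}\sum_{n\in\Z}s^{|n|}e^{-\imath n\lambda}\,\chi_k\circ\varphi^n
\end{equation}
exists weakly on $\mathscr D$, and its Fourier coefficients are those of a distribution on $\Gamma$. In the same weak sense,
\begin{equation}\label{synth}
 \K f_{\lambda k}=e^{\imath\lambda}f_{\lambda k},\qquad
 \K^n\chi_k=\int_0^{2\pi}e^{\imath n\lambda}f_{\lambda k}\frac{d\lambda}{2\pi}.
\end{equation}
\end{prop}
\begin{proof}
By part 3 of Theorem \ref{main}, for each $g\in L^2(\Gamma,d\mu)$ there is a density $\rho_{gk}\in L^1(\frac{d\lambda}{2\pi})$, of norm at most $\|g\|$, such that
\begin{equation}
 \langle g|\K^n\chi_k\rangle=\int_0^{2\pi}e^{\imath n\lambda}\rho_{gk}(\lambda)\frac{d\lambda}{2\pi}.
\end{equation}
The sum in eq.~(\ref{contmodes}), paired with $g$, is the Poisson integral of $\rho_{gk}$. By Fatou's theorem it tends to $\rho_{gk}(\lambda)$ almost everywhere. One null set serves for all $k$ and all $g\in\mathscr D$, because $\mathscr D$ has countable dimension. The two relations (\ref{synth}) express the identity $\rho_{\K^{-1}g,k}=e^{\imath\lambda}\rho_{gk}$ and the definition of $\rho_{gk}$. Finally, $\sum_l(1+|l|)^{-d-1}|\rho_{\chi_lk}(\lambda)|$ is integrable, hence finite almost everywhere. The Fourier coefficients of $f_{\lambda k}$ thus grow at most polynomially.
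\end{proof}

The modes (\ref{ppmodes}) and (\ref{contmodes}) together reconstruct every Fourier mode and its evolution, with a countable degeneracy index.

\section{The spectrum and the modes in the different dynamical regimes}
We first relate the class of \cite{Viennot}, where $d=2$ and $\det\Phi=1$, to the filters. Let $t=\mathrm{tr}\,\Phi=2\cos\omega$. By eq.~(\ref{AV}),
\begin{equation}\label{two}
 \Phi=\begin{pmatrix}a&b\\c&t-a\end{pmatrix},\qquad a,c\text{ coprime integers},\qquad bc=a(t-a)-1.
\end{equation}
If $c=0$, then $\Phi$ or $-\Phi$ is unipotent. Suppose that $c\neq0$, and write $\varphi^n(\theta)=(y_n,x_n)$. Modulo one we have $cy_0=x_1-(t-a)x_0$. Hence $cy_1=acy_0+bcx_0=ax_1-x_0$, and $x_2=tx_1-x_0$. The measure preserving map $\theta\mapsto(x_0,x_1)$ therefore makes $\varphi$ a $|c|$-to-one extension of the filter of $u^2-tu+1$.

\subsection{Cyclic and resonant cases}
A matrix of finite order need not define a map of finite order. For the filter of $u^2-tu+1$, this was known when $t$ is a quadratic irrational, from the renormalisation of the individual maps \cite{AKT,KLV,ABPS}. The next theorem treats all rational angles and all orders $d$. Its proof uses a scissors congruence invariant of Hadwiger type. We take the idea of obstructing periodicity by such an invariant from the work of Belyi, Kanel-Belov, Rukhovich and Timorin on outer billiards \cite{BKRT}.

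\begin{theo}\label{set}
\begin{enumerate}
\item The filter of $P$ has finite order if and only if $P$ has integer coefficients and divides $u^N-1$ for some $N\geq1$.
\item A cat map of the 2-torus with $\det\Phi=1$ has finite order if and only if $\Phi=\pm\id$ or $t\in\{-1,0,1\}$.
\end{enumerate}
For these maps of finite order $\Sp(\K)$ is finite. For all the other maps of the two classes, $\Sp(\K)=U(1)$.
\end{theo}
\begin{proof}
The condition in 1 is clearly sufficient. Conversely, suppose that $\psi^N=\id$ almost everywhere. Let $M$ be the linear part of $\psi$ in the variables $(x_0,\dots,x_{d-1})$. The forms $e^1M^n$, $0\leq n<d$, are the coordinate forms, and $P$ is the minimal polynomial of $M$. Since $M^N=\id$, the polynomial $P$ divides $u^N-1$.

Assume that $P\notin\Z[u]$. Its roots are simple, so they cannot form a Galois-stable set. Thus some root $\zeta$ of $P$ has a Galois conjugate $\zeta'$ with $P(\zeta')\neq0$. Along an $N$-periodic orbit, the integers $m_n=\sum_ia_ix_{n+i}$ satisfy
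\begin{equation}
 \sum_{n=0}^{N-1}m_nz^{-n}=P(z)\sum_{n=0}^{N-1}x_nz^{-n}\qquad\text{whenever }z^N=1.
\end{equation}
The left side vanishes at $\zeta$, hence also at $\zeta'$. Regarding each $x_n$ as a function of the initial point, we obtain
\begin{equation}\label{vanish}
 \sum_{n=0}^{N-1}(\zeta')^{-n}\,x_n\mathbf 1_Q=0\quad\text{almost everywhere.}
\end{equation}

We now construct a linear functional which does not vanish on this sum. Let $g$ be a finite sum of affine functions multiplied by indicator functions of bounded polytopes, and let $\ell\neq0$ be a real linear form. The image of the measure $g\,dx$ under $\ell$ has a piecewise polynomial density $G$. Put
\begin{equation}
 \mathcal J_\ell(g)=\sum_{b\in\R}\big(G(b^-)-G(b^+)\big).
\end{equation}
This quantity is linear in $g$ and is unchanged by translations of $g$. As $|\det M|=1$, it also satisfies $\mathcal J_\ell(g\circ M^n)=\mathcal J_{\ell M^{-n}}(g)$. On each polytope of a finite partition of $Q$, the map $\psi^n$ is $M^n$ followed by a translation, and the images of these polytopes again partition $Q$. Since $x_n=x_0\circ\psi^n$, it follows that
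\begin{equation}
 \mathcal J_{e^1}(x_n\mathbf 1_Q)=\mathcal J_{\ell}(x_0\mathbf 1_Q),\qquad\ell=e^1M^{-n}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\ell$ has at least two non-zero entries, then $G$ is a convolution of at least two bounded functions with compact support. It is continuous, and the value is $0$.
\item If $\ell$ is a multiple of $e^j$ with $j\neq1$, then $G$ is a multiple of the indicator function of an interval. Its two jumps cancel, and the value is $0$.
\item If $\ell=\sigma e^1$, then $M^{-n}=\sigma\,\id$, because the forms $e^1M^i$ span all row vectors. Hence $\sigma=\pm1$. The density is $G(b)=|b|$ between $0$ and $\sigma$, and the value is $\sigma$. Moreover $\zeta^{-n}=\sigma$, so that $(\zeta')^{-n}=\sigma$.
\end{itemize}
Applying $\mathcal J_{e^1}$ to eq.~(\ref{vanish}) therefore gives
\begin{equation}
 \#\{0\leq n<N:\ M^n=\pm\id\}=0,
\end{equation}
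which is false because of $n=0$. This proves 1.

For 2, the case $c=0$ is immediate, since a unipotent matrix of finite order is the identity. If $c\neq0$, then $\varphi$ has finite order exactly when its factor $\psi$ does. Indeed, if $\psi^N=\id$, then $\varphi^N$ permutes the $|c|$ points of each fibre. By 1, this happens exactly for $t\in\{-1,0,1\}$.

The last assertion follows from a standard tower argument. A map of finite order has a finite spectrum. If $\varphi$ has infinite order, then for every $N$ the points with no period $\leq N$ form a set of positive measure. So there is a set $B$ of positive measure such that $B,\dots,\varphi^{N-1}(B)$ are disjoint. The function $f=\sum_{n=0}^{N-1}e^{\imath n\lambda}\mathbf 1_{\varphi^n(B)}$ satisfies $\|(\K-e^{\imath\lambda})f\|\leq2\|f\|/\sqrt N$. Hence every $e^{\imath\lambda}$ belongs to $\Sp(\K)$.
\end{proof}

\begin{example}
Let $\Phi=\left(\begin{smallmatrix}2\cos\omega&1\\-1&0\end{smallmatrix}\right)$, where $\omega/2\pi$ is rational with reduced denominator $5$ or at least $7$. Then $t\notin\Z$ and $\Sp(\K)=U(1)$. The formula $\Sp(\K)=\overline{\{e^{\imath n\omega}\}_{n\in\Z}}$ of \cite[Theorem 2]{Viennot} thus fails at all these angles.
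\end{example}

\subsection{Quasi-cyclic case}
Let $\Phi$ be as in eq.~(\ref{two}), with $\omega/2\pi$ real and irrational. The geometry of the islands is well known \cite{Ashwin,Goetz}. We record its spectral consequence, which shows what transversality excludes.

Choose a complex left eigenvector $z$ with $z\Phi=e^{\imath\omega}z$ and $\mathrm{Re}\,z=e^2$. A cycle $\gamma=(\phi_q)_{q\in\Z/p\Z}$ of least period $p$ is \emph{regular} if $\rho=\min_q\mathrm{dist}(e^2\phi_q,\Z)>0$. Its islands are the ellipses $\{\phi_q+v:|zv|<\rho\}$. With the radial Zernike polynomials $R$, define
\begin{equation}
 f_{\gamma rnm}(\phi_q+v)=e^{2\pi\imath rq/p}\,R^{|n|}_{|n|+2m}\!\left(|zv|/\rho\right)e^{\imath n\arg(zv)}
\end{equation}
on these islands, and $f_{\gamma rnm}=0$ elsewhere. Here $0\leq r<p$, $n\in\Z$ and $m\geq0$.

\begin{prop}\label{islands}
The functions $f_{\gamma rnm}$ form an orthogonal basis of the $L^2$ space of the union of all the islands, and $\K f_{\gamma rnm}=e^{\imath(n\omega+2\pi r/p)}f_{\gamma rnm}$.
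\end{prop}
\begin{proof}
If $|zv|<\rho$, then $|e^2v|<\rho$, and eq.~(\ref{step}) gives $\varphi(\phi_q+v)=\phi_{q+1}+\Phi v$. Suppose that $\phi+v=\phi'+v'$ in $\Gamma$ for two such representations, and let $N$ be a common period of $\phi$ and $\phi'$. Then $\Phi^{iN}(v-v')-(v-v')\in\Z^2$ for all $i\geq0$. These vectors are bounded, so they take finitely many values. As $\omega/2\pi$ is irrational, this forces $v=v'$ and $\phi=\phi'$. The islands are therefore embedded and pairwise disjoint. The eigenvalue equation follows by substitution. Completeness follows from that of the Zernike basis of a disc and of the characters of $\Z/p\Z$.
\end{proof}

\begin{example}
The quasi-cyclic example of \cite{Viennot} is isomorphic to the filter with $t=2\cos(\sqrt2\pi)\in(-1,0)$. For every $t\in(-1,0)$, the numbers
\begin{equation}
 x_0=\frac{2+2t}{4-t^2},\qquad x_1=\frac{4+t}{4-t^2}
\end{equation}
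are distinct and lie in $(0,1)$. They satisfy $2x_0-tx_1=1$ and $2x_1-tx_0=2$, so they form a regular 2-cycle. Hence all the numbers $-e^{\imath n\omega}$ are eigenvalues. They are missing from the set $\Sp_{pp}(\K)$ given in \cite{Viennot}.
\end{example}

\subsection{Chaotic and partially chaotic cases}
For filters, a single root off the unit circle makes transversality automatic.

\begin{theo}\label{filterK}
Let $P$ be a real monic polynomial with $P(0)=\pm1$ and with at least one root off the unit circle. Then the cat map (\ref{companion}) is transversal, so Theorem \ref{main} gives the spectral decomposition of the filter of $P$. The following are equivalent:
\begin{enumerate}
\item the filter is ergodic;
\item the filter is a Kolmogorov system;
\item no cyclotomic polynomial divides $P$ in $\R[u]$.
\end{enumerate}
\end{theo}
\begin{proof}
We have $J\subset\{d\}$. Since $|\det\Phi|=1$, both $E^s$ and $E^u$ are non-zero. The number $e^d\Phi^ne_j$ is $0$ for $j+n<d$ and $1$ for $j+n=d$, so the forms $e^d\Phi^n$, $0\leq n<d$, are a basis. Hence $e^d$ vanishes on no non-zero invariant subspace, which gives (T1). If $e^d\Phi^n=\sigma e^d$ with $n\neq0$, then $\Phi^n=\sigma\,\id$ and all the roots have the same modulus. This is false, so (T2) holds.

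It remains to show that $L\neq\{0\}$ exactly when $P$ has a cyclotomic divisor. If $L\neq\{0\}$, the characteristic polynomial of $\Phi_L$ is a product of cyclotomic polynomials, and it divides $P$. Conversely, let a cyclotomic polynomial $C$ divide $P$. Take a non-zero integer sequence $(s_n)$ satisfying the linear recurrence with characteristic polynomial $C$. It is periodic, and $\sum_ia_is_{n+i}=0$. The integer row vectors $k_n=(s_n,\dots,s_{n+d-1})$ are non-zero and satisfy $k_n\Phi=k_{n+1}$. Being periodic, they annihilate $E^h$. Thus $k_0\in L$.
\end{proof}

The first paragraph of this proof also applies to the matrices (\ref{two}) with $|t|>2$, because $c\neq0$ makes $e^2$ and $e^2\Phi$ independent. There $E^h=\R^2$ and $L=\{0\}$. We recover the Kolmogorov property in dimension two, which is not new \cite{Chernov92,Vaienti}.

In particular, no non-zero measurable function satisfies $f\circ\varphi=e^{\imath\lambda}f$ with $e^{\imath\lambda}\neq1$, for $f/(1+|f|)$ would be a bounded eigenfunction. The expressions proposed for the chaotic case in \cite[Theorem 2]{Viennot} are Borel functions, since they are built from first return times. They are therefore not Koopman modes when $e^{\imath\lambda}\neq1$. The modes (\ref{contmodes}) take their place.

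\begin{example}
Let $P=(u^2-\sqrt2u+1)(u^2-3u+1)$. Its only roots on the unit circle are $e^{\pm\imath\pi/4}$, and $u^4+1$ does not divide it. The filter is thus a Kolmogorov system, although two eigenvalues of its matrix are roots of unity. This cannot happen for an integer matrix.
\end{example}

\begin{example}
Consider $\nu$ coupled sawtooth maps, $(x,y)\mapsto(y,Ty-x)\bmod 1$, where $x,y\in[0,1)^\nu$ and $T$ is real and symmetric. The cuts are among the sets $y^j=0$. Assume that for each $j$ the matrix $T$ has an eigenvector $\alpha$ with $\alpha^j\neq0$ and with eigenvalue $|\tau|>2$. A single unstable normal mode with no zero component is enough.

Write $\tau=\kappa+\kappa^{-1}$. Then $(\kappa^{\mp1}\alpha,\alpha)$ are eigenvectors of $\Phi$ with eigenvalues $\kappa^{\pm1}$, which gives (T1). Evaluating a relation $e^{\nu+j}\Phi^n=\sigma e^{\nu+i}$ on these two vectors gives $\kappa^n=\kappa^{-n}$. So $n=0$, and then $i=j$. This gives (T2), and Theorem \ref{main} applies.

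For instance, let $T=\left(\begin{smallmatrix}t&\beta\\\beta&t\end{smallmatrix}\right)$ with $t+\beta>2$ and $|t-\beta|<2$. The annihilator of $E^h$ consists of the vectors $(p,-p,q,-q)$, on which $\Phi$ acts by $(p,q)\mapsto(-q,p+(t-\beta)q)$. This action has no invariant real line, so $L\neq\{0\}$ exactly when $t-\beta\in\Z$. The map is therefore a Kolmogorov system if and only if $t-\beta\notin\{-1,0,1\}$. Here the planes parallel to $E^h$ are closed 2-tori, and it is Lemma \ref{period} which produces the ergodicity.
\end{example}

\begin{example}
Neither hypothesis of Theorem \ref{main} can be dropped. The product of the quasi-cyclic example above with Arnold's cat map satisfies (T2) and has $L=\{0\}$, but it is not ergodic. For irrational $s$, the map
\begin{equation}
 (x,y_1,y_2)\mapsto(x+s(y_2-y_1),\ y_2,\ 3y_2-y_1)\bmod 1
\end{equation}
satisfies (T1). It has $E^h=\{x=sy_1\}$, and hence $L=\{0\}$. It violates (T2), because $\ell_{21}=\ell_{30}$, and it has the discontinuous invariant function $e^{2\pi\imath(x-sy_1)}$.
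\end{example}

\subsection{Summary}
Table \ref{tab} collects the results.
\begin{table}[h]
\caption{\label{tab} Koopman spectra of real cat maps. The first five rows cover the class of \cite{Viennot}, with $t=\mathrm{tr}\,\Phi=2\cos\omega$. ``Lebesgue'' means countable Lebesgue spectrum.}
\begin{tabular}{l|c|l}
regime&$\Sp(\K)$&spectral type\\ \hline\hline
$\Phi=\pm\id$ or $t\in\{-1,0,1\}$&finite&pure point\\
$\omega/2\pi\in\mathbb Q$, $t\notin\Z$&$U(1)$&not determined here\\
$\omega/2\pi\in\R\setminus\mathbb Q$&$U(1)$&eigenvalues $e^{\imath(n\omega+2\pi r/p)}$ on the islands\\
$|t|=2$, $\Phi\neq\pm\id$&$U(1)$&given by Theorem \ref{main} if $\Phi$ is an integer matrix\\
$|t|>2$&$U(1)$&simple eigenvalue $1$, and Lebesgue\\ \hline
any $d$, transversal, $E^h\neq\{0\}$&$U(1)$&eigenfunctions (\ref{ppmodes}), and Lebesgue
\end{tabular}
\end{table}

\section{Conclusion}
When the cuts of a real cat map are transversal, its whole zero entropy part is a continuous toral automorphism which can be read from the matrix. This determines all the Koopman eigenfunctions, the spectral type and the multiplicities. The islands which elliptic directions create on their own do not survive. For a recurrence modulo one of any order, one characteristic root off the unit circle is enough for these conclusions.\\

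Some questions are left open. For non-integer matrices whose eigenvalues all have modulus one, we have not determined the spectral type in general. In the quasi-cyclic case this would require an understanding of the complement of the islands, which Ashwin conjectured to have positive measure \cite{Ashwin}. In the transversal case we have not obtained a rate of mixing, and the modes (\ref{contmodes}) are constructed only for almost every $\lambda$. Finally, we do not know whether the Kolmogorov systems found here are Bernoulli when neutral directions are present.

\begin{thebibliography}{99}
\bibitem{Koopman} B.~O. Koopman, Proc. Natl. Acad. Sci. USA \textbf{17}, 315 (1931).
\bibitem{Halmos} P.~R. Halmos, \emph{On automorphisms of compact groups}, Bull. Amer. Math. Soc. \textbf{49}, 619 (1943).
\bibitem{Rokhlin64} V.~A. Rokhlin, \emph{Metric properties of endomorphisms of compact commutative groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28}, 867 (1964).
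\bibitem{Katznelson} Y. Katznelson, \emph{Ergodic automorphisms of $T^n$ are Bernoulli shifts}, Israel J. Math. \textbf{10}, 186 (1971).
\bibitem{Viennot} D. Viennot, \emph{Ergodic and synthetic Koopman analyses of cat maps onto classical 2-tori}, arXiv:2505.10293 (2025).
\bibitem{ChuaLin} L.~O. Chua and T. Lin, \emph{Chaos in digital filters}, IEEE Trans. Circuits Syst. \textbf{35}, 648 (1988).
\bibitem{Chernov92} N.~I. Chernov, \emph{Ergodic and statistical properties of piecewise linear hyperbolic automorphisms of the 2-torus}, J. Stat. Phys. \textbf{69}, 111 (1992).
\bibitem{Vaienti} S. Vaienti, \emph{Ergodic properties of the discontinuous sawtooth map}, J. Stat. Phys. \textbf{67}, 251 (1992).
\bibitem{SC} Ya.~G. Sinai and N.~I. Chernov, \emph{Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls}, Russian Math. Surveys \textbf{42}(3), 181 (1987).
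\bibitem{Chernov93} N.~I. Chernov, \emph{Local ergodicity of hyperbolic systems with singularities}, Funct. Anal. Appl. \textbf{27}, 51 (1993).
\bibitem{LW} C. Liverani and M.~P. Wojtkowski, \emph{Ergodicity in Hamiltonian systems}, Dynamics Reported \textbf{4}, 130 (1995); arXiv:math/9210229.
\bibitem{Ashwin} P. Ashwin, \emph{Elliptic behaviour in the sawtooth standard map}, Phys. Lett. A \textbf{232}, 409 (1997).
\bibitem{Goetz} A. Goetz, \emph{Dynamics of piecewise isometries}, Illinois J. Math. \textbf{44}, 465 (2000).
\bibitem{AKT} R. Adler, B. Kitchens and C. Tresser, \emph{Dynamics of non-ergodic piecewise affine maps of the torus}, Ergodic Theory Dynam. Systems \textbf{21}, 959 (2001).
\bibitem{Hajos} G. Haj\'os, \emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math. Z. \textbf{47}, 427 (1942).
\bibitem{Rokhlin67} V.~A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys \textbf{22}(5), 1 (1967), \S\S7 and 11--14.
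\bibitem{KLV} K.~L. Kouptsov, J.~H. Lowenstein and F. Vivaldi, \emph{Quadratic rational rotations of the torus and dual lattice maps}, Nonlinearity \textbf{15}, 1795 (2002).
\bibitem{ABPS} S. Akiyama, H. Brunotte, A. Peth\H{o} and W. Steiner, \emph{Periodicity of certain piecewise affine planar maps}, arXiv:0704.3674.
\bibitem{BKRT} A. Belyi, A. Kanel-Belov, Ph. Rukhovich and V. Timorin, \emph{Aperiodic points for outer billiards}, arXiv:2311.09643.
\end{thebibliography}

\end{document}
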